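\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}

\title{An elementary proof of local asymptotic equivalence\\ for ensembles of pure states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaussian approximation is a basic tool of quantum statistics. Butucea, Gu\c t\u a and Nussbaum showed that it remains available for pure states in infinite dimensions: on any shrinking neighbourhood of a reference state, $n$ independent copies are asymptotically equivalent to quantum Gaussian white noise. We give a short, self-contained proof of this theorem, which rests on the binomial theorem and on locating the maximum of a function of one real variable. It shows that on a neighbourhood of radius $\gamma$ the Le Cam distance between the two models is at most $2\gamma$, for every sample size, dimension and reference state.
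\end{abstract}

\noindent\emph{MSC subject classifications.} Primary 62B15; secondary 81P50.

\noindent\emph{Keywords.} Le Cam distance, local asymptotic equivalence, coherent states, pure states ensemble, density ratio.

\section{Introduction}

Inference about a quantum system involves two choices: how to measure it, and what to do with the outcome. For a large ensemble of systems it is rarely possible to optimise both directly. Classical statistics suggests a way around this difficulty, namely to replace the model by a Gaussian one which is close to it in the Le Cam distance \cite{LeCam}. A well known nonparametric instance is the equivalence of density estimation and Gaussian white noise \cite{Nussbaum}.

For finite dimensional quantum systems this programme led to the theory of quantum local asymptotic normality \cite{GutaKahn,GutaJencova,KahnGuta}. The step to infinite dimensions was taken by Butucea, Gu\c t\u a and Nussbaum \cite[Theorem 4.1]{BGN}. Their \emph{local asymptotic equivalence} (LAE) theorem approximates an ensemble of pure states by a coherent state. It needs no smoothness assumption, and the neighbourhoods may shrink arbitrarily slowly. The theorem yields minimax lower bounds for estimation and testing \cite{BGN}, and it underlies the quantum Pinsker theorem of Lahiry and Nussbaum \cite{LahiryNussbaum} for i.i.d.\ pure states.

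The only proof known to us is the original one. It embeds the symmetric tensors into a Fock space by means of occupation number bases, reduces the problem to qubits by second quantisation, and invokes a Poisson approximation theorem of Reiss \cite{Reiss}. A further argument deals with the reverse channel.

In this paper we derive the full theorem from two observations. First, by the binomial theorem, the product states have the same inner products as certain explicit vectors in the Fock space, and this provides the channels in both directions at once. Second, on each level of the Fock space the coherent state dominates the corresponding explicit vector, up to a factor which is close to one and independent of $n$. This termwise inequality is a known bound on the ratio of binomial to Poisson probabilities \cite{DSW,DW}, and we prove it in a few lines. No basis, reduction to qubits, tail estimate or external approximation theorem is used.

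Section \ref{sec.QM} recalls the necessary quantum mechanics. Section \ref{sec.models} defines the models and records a lemma for comparing them. The LAE result is Theorem \ref{th.lae} in Section \ref{sec.LAE}. Section \ref{sec.discussion} relates the argument to earlier work and adds an optional refinement of the bound. The proofs of the theorem and of the refinement are in Section \ref{sec.proofs}.

\emph{Notation.} Hilbert spaces are complex, and $\langle x|y\rangle$ is linear in $y$. For a unit vector $x$ we put $P_x:=|x\rangle\langle x|$. The trace-class operators on $\cK$ form the space $\mathcal{T}_1(\cK)$, with norm $\|\tau\|_1:=\Tr|\tau|$. We use the convention $0^0=1$.

\section{Background from quantum mechanics}\label{sec.QM}

\subsection{States, channels and the trace norm}

A \emph{state} on $\cK$ is a positive operator of trace one, and the projections $P_x$ are the \emph{pure} states. A \emph{channel} is a linear map $T:\mathcal{T}_1(\cK)\to\mathcal{T}_1(\cK')$ which is completely positive and preserves the trace. We need two textbook facts \cite[Chapter 9]{NielsenChuang}: for unit vectors $x,y$, states $\rho,\sigma$ and any channel $T$,
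\begin{equation}\label{eq.facts}
\|P_x-P_y\|_1=2\sqrt{1-|\langle x|y\rangle|^2},
\qquad
\|T(\rho)-T(\sigma)\|_1\le\|\rho-\sigma\|_1 .
\end{equation}
Both hold in any dimension. The first is a computation in the span of $x$ and $y$. The second follows by splitting $\rho-\sigma$ into its positive and negative parts.

\subsection{Fock spaces and coherent states}

The \emph{Fock space} over $\cK$ is $\cF(\cK):=\bigoplus_{k\ge0}\cK^{\otimes_s k}$, where the $k$-th level $\cK^{\otimes_s k}$ consists of the symmetric tensors in $\cK^{\otimes k}$. Level zero is $\mathbb{C}$, and $v^{\otimes 0}:=1$. The \emph{coherent state} with displacement $v\in\cK$ is given by the unit vector
\begin{equation}\label{eq.coherent}
G(v):=e^{-\|v\|^2/2}\bigoplus_{k\ge0}\frac{v^{\otimes k}}{\sqrt{k!}} .
\end{equation}
All we use about the Fock space is that different levels are orthogonal and that $\langle u^{\otimes k}|v^{\otimes k}\rangle=\langle u|v\rangle^k$.

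\section{Quantum statistical models}\label{sec.models}

\subsection{Comparison of models}

A \emph{quantum statistical model} is a family of states on a common Hilbert space, indexed by a parameter set $\Theta$.

\begin{definition}
For models $\cQ=\{\rho_\theta:\theta\in\Theta\}$ and $\cQ'=\{\rho'_\theta:\theta\in\Theta\}$, the \emph{Le Cam distance} is
\[
\Delta(\cQ,\cQ'):=\max\Big\{\inf_T\sup_{\theta}\|T(\rho_\theta)-\rho'_\theta\|_1,\
\inf_S\sup_{\theta}\|S(\rho'_\theta)-\rho_\theta\|_1\Big\},
\]
where $T$ and $S$ range over the channels in the two directions.
\end{definition}

A pure states model is determined, up to equivalence, by its inner products. This principle is standard \cite{CJW,GutaKiukas}, and we use it in the following form.

\begin{lemma}\label{lem.gram}
Let $x_\theta\in\cK$ and $y_\theta,z_\theta\in\cK'$ be unit vectors such that $\langle x_\theta|x_\eta\rangle=\langle y_\theta|y_\eta\rangle$ for all $\theta,\eta\in\Theta$. Then
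\[
\Delta\big(\{P_{x_\theta}\},\{P_{z_\theta}\}\big)\le 2\sup_\theta\sqrt{1-|\langle y_\theta|z_\theta\rangle|^2}.
\]
\end{lemma}

\begin{proof}
Corresponding finite linear combinations of the $x_\theta$ and of the $y_\theta$ have equal norms. Hence $x_\theta\mapsto y_\theta$ extends to a unitary between the closed spans. Extending it by zero gives a partial isometry $V:\cK\to\cK'$ with $Vx_\theta=y_\theta$ and $V^*y_\theta=x_\theta$. Fix any states $\omega$ on $\cK$ and $\omega'$ on $\cK'$. The maps
\[
T(\rho):=V\rho V^*+\Tr[(\mathbf{1}-V^*V)\rho]\,\omega',
\qquad
S(\rho):=V^*\rho V+\Tr[(\mathbf{1}-VV^*)\rho]\,\omega
\]
are channels, with $T(P_{x_\theta})=P_{y_\theta}$ and $S(P_{y_\theta})=P_{x_\theta}$. The two errors are therefore
\[
\|T(P_{x_\theta})-P_{z_\theta}\|_1=\|P_{y_\theta}-P_{z_\theta}\|_1,
\qquad
\|S(P_{z_\theta})-P_{x_\theta}\|_1=\|S(P_{z_\theta})-S(P_{y_\theta})\|_1 ,
\]
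and \eqref{eq.facts} bounds each of them by $2\sqrt{1-|\langle y_\theta|z_\theta\rangle|^2}$.
\end{proof}

\subsection{The local i.i.d.\ and white noise models}

Let $\psi_0$ be a unit vector in a Hilbert space $\cH$ of any dimension, and let $\cH_0$ be its orthogonal complement. The pure states around $\psi_0$ are parametrised by
\[
\psi_u:=\sqrt{1-\|u\|^2}\,\psi_0+u,\qquad u\in\cH_0,\quad \|u\|<1 .
\]
For $0\le\gamma<1$ the local models of \cite{BGN} are
\begin{align}
\cQ_n(\psi_0,\gamma)&:=\big\{P_{\psi_u}^{\otimes n}\ :\ u\in\cH_0,\ \|u\|\le\gamma\big\}
&&\text{on }\cH^{\otimes n},\label{eq.Q}\\
\cG_n(\psi_0,\gamma)&:=\big\{P_{G(\sqrt n\,u)}\ :\ u\in\cH_0,\ \|u\|\le\gamma\big\}
&&\text{on }\cF(\cH_0).\label{eq.G}
\end{align}
The first describes $n$ independent copies of $\psi_u$. The second is the quantum Gaussian white noise model with signal $u$ and noise level $n^{-1/2}$.

\section{Local asymptotic equivalence}\label{sec.LAE}

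We state the LAE theorem together with the finite sample bound from which it follows. The limit \eqref{eq.limit} is Theorem 4.1 of \cite{BGN}.

\begin{theorem}\label{th.lae}
For every $n\ge1$, every unit vector $\psi_0\in\cH$ and every $0\le\gamma<1$, the models \eqref{eq.Q} and \eqref{eq.G} satisfy
\begin{equation}\label{eq.bound}
\Delta\big(\cQ_n(\psi_0,\gamma),\cG_n(\psi_0,\gamma)\big)\le 2\gamma .
\end{equation}
In particular, for any sequence $\gamma_n=o(1)$,
\begin{equation}\label{eq.limit}
\lim_{n\to\infty}\ \sup_{\psi_0\in\cH,\ \|\psi_0\|=1}\Delta\big(\cQ_n(\psi_0,\gamma_n),\cG_n(\psi_0,\gamma_n)\big)=0 .
\end{equation}
\end{theorem}

Section \ref{sec.proofs} contains the proof. The same channels serve for any subset of the ball $\|u\|\le\gamma$, so the result also covers the Hermite--Sobolev submodels which occur in applications.

\section{Further discussion}\label{sec.discussion}

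\emph{Relation to the original proof.} On product states, the isometry used here coincides with that of \cite{BGN}. For qubits it is the Holstein--Primakoff correspondence \cite{HP}, and the image vectors are the binomial states of quantum optics \cite{SST}. Both proofs arrive at a comparison of binomial and Poisson weights. The simplification lies in three places.
\begin{enumerate}
\item The isometry comes from the single identity \eqref{eq.gram} below, which holds in every dimension. This replaces the bases of symmetric tensors, the factorisation of the Fock space into modes, and the reduction to qubits.
\item The reverse channel undoes the direct one exactly on the i.i.d.\ model, so its error is controlled by contractivity. One need not show that the coherent states concentrate on the first $n$ levels.
\item The Hellinger bound which \cite{BGN} takes from \cite[Theorem 1.3.1]{Reiss} is replaced by the termwise inequality of Lemma \ref{lem.ratio}, proved here in full.
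\end{enumerate}

\emph{Density ratios.} The statement of Lemma \ref{lem.ratio} is not new. It appears in D\"umbgen, Samworth and Wellner \cite{DSW}, who survey earlier work on the binomial to Poisson ratio and also note that a bound on a density ratio controls the Hellinger distance. D\"umbgen and Wellner \cite{DW} extend it to unequal success probabilities. Our induction is related to their observation that the ratio at $k$, as a function of the success probability, is stationary where it meets the ratio at $k+1$.

\emph{The rate.} The LAE theorem asserts no rate, and \eqref{eq.bound} is all that it requires. The estimate used in \cite{BGN} is, however, quadratic in the radius. For completeness we show that this order can also be reached by a few more lines of calculus.

\begin{proposition}\label{prop.rate}
The right side of \eqref{eq.bound} can be replaced by $2\gamma^2$.
\end{proposition}

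The proof goes through the relative entropy of the binomial law with respect to the Poisson law, for which bounds of this order are well known \cite{HR,KHJ}. Theorem \ref{th.lae} does not depend on it.

\section{Proofs}\label{sec.proofs}

\begin{proof}[Proof of Theorem \ref{th.lae}]
For $u\in\cH_0$ with $\|u\|\le\gamma$, define the vector
\[
B(u):=\bigoplus_{k=0}^n\sqrt{\binom nk}\,\big(1-\|u\|^2\big)^{(n-k)/2}\,u^{\otimes k}\ \in\ \cF(\cH_0).
\]
By the binomial theorem,
\begin{equation}\label{eq.gram}
\langle B(u)|B(v)\rangle=\Big(\sqrt{1-\|u\|^2}\sqrt{1-\|v\|^2}+\langle u|v\rangle\Big)^n
=\langle\psi_u^{\otimes n}|\psi_v^{\otimes n}\rangle .
\end{equation}
Thus the $B(u)$ are unit vectors, and Lemma \ref{lem.gram} gives
\begin{equation}\label{eq.reduction}
\Delta\big(\cQ_n(\psi_0,\gamma),\cG_n(\psi_0,\gamma)\big)\le
2\sup_{\|u\|\le\gamma}\sqrt{1-|\langle B(u)|G(\sqrt n\,u)\rangle|^2}.
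\end{equation}
Put $t:=\|u\|^2$. Taking the inner product with \eqref{eq.coherent} level by level, we find
\begin{equation}\label{eq.overlap}
\langle B(u)|G(\sqrt n\,u)\rangle=\sum_{k=0}^n\sqrt{b_kp_k},
\qquad
b_k:=\binom nk t^k(1-t)^{n-k},\quad p_k:=e^{-nt}\frac{(nt)^k}{k!}.
\end{equation}

\begin{lemma}\label{lem.ratio}
For $0\le t<1$ and $0\le k\le n$ we have $p_k\ge(1-t)\,b_k$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.ratio}]
We have $(1-t)b_k=f_k(t)\,p_k$, where
\[
f_k(t):=c_k(1-t)^{n-k+1}e^{nt},\qquad c_k:=\frac{n!}{(n-k)!\,n^k}.
\]
On $[0,1)$ the derivative $f_k'(t)=c_k(1-t)^{n-k}e^{nt}\,(k-1-nt)$ has the sign of $k-1-nt$. So $f_0$ is decreasing, with maximum $f_0(0)=1$. For $k\ge1$, the function $f_k$ is maximal at $t=(k-1)/n$, and at this point it equals $f_{k-1}$, because
\[
\frac{f_k(t)}{f_{k-1}(t)}=\frac{n-k+1}{n(1-t)} .
\]
Therefore $\max f_k\le\max f_{k-1}\le\dots\le\max f_0=1$.
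\end{proof}

Since $\sum_{k=0}^n b_k=1$, the lemma and \eqref{eq.overlap} yield
\[
\langle B(u)|G(\sqrt n\,u)\rangle\ \ge\ \sqrt{1-t}\,\sum_{k=0}^n b_k\ =\ \sqrt{1-\|u\|^2}.
\]
Inserting this in \eqref{eq.reduction} proves \eqref{eq.bound}. The bound depends on neither $n$ nor $\psi_0$, and \eqref{eq.limit} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.rate}]
We keep the notation above. The overlap \eqref{eq.overlap} equals one at $t=0$, so let $0<t<1$ and set
\[
D(t):=\sum_{k=0}^n b_k\log\frac{b_k}{p_k}=\sum_{k=0}^n b_k\log c_k+n(1-t)\log(1-t)+nt .
\]
The last expression is smooth on $[0,1)$ and vanishes at $0$. Let $\tilde b_k$ be the $\mathrm{Bin}(n-1,t)$ probabilities, with $\tilde b_{-1}=\tilde b_n=0$. Using $db_k/dt=n(\tilde b_{k-1}-\tilde b_k)$ and $c_{k+1}/c_k=1-k/n$, and then $\log x\le x-1$, we obtain
\[
D'(t)=n\sum_{k=0}^{n-1}\tilde b_k\log\frac{1-k/n}{1-t}
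\ \le\ \sum_{k=0}^{n-1}\tilde b_k\,\frac{nt-k}{1-t}=\frac{t}{1-t}.
\]
Hence $D(t)\le-t-\log(1-t)$. By Jensen's inequality for the weights $b_k$,
\[
\Big(\sum_{k=0}^n\sqrt{b_kp_k}\Big)^2\ \ge\ e^{-D(t)}\ \ge\ (1-t)e^{t}\ \ge\ 1-t^2 .
\]
As $t\le\gamma^2$, the claim follows from \eqref{eq.reduction} and \eqref{eq.overlap}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGN}
Butucea, C., Gu\c t\u a, M. and Nussbaum, M. (2018). Local asymptotic equivalence of pure states ensembles and quantum Gaussian white noise. \emph{Ann. Statist.} \textbf{46} 3676--3706. arXiv:1705.03445.

\bibitem{CJW}
Chefles, A., Jozsa, R. and Winter, A. (2004). On the existence of physical transformations between sets of quantum states. \emph{Int. J. Quantum Inf.} \textbf{2} 11--21.

\bibitem{DSW}
D\"umbgen, L., Samworth, R. J. and Wellner, J. A. (2021). Bounding distributional errors via density ratios. \emph{Bernoulli} \textbf{27} 818--852. arXiv:1905.03009.

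\bibitem{DW}
D\"umbgen, L. and Wellner, J. A. (2020). The density ratio of Poisson binomial versus Poisson distributions. \emph{Statist. Probab. Lett.} \textbf{165} 108862. arXiv:1910.03444.

\bibitem{GutaJencova}
Gu\c t\u a, M. and Jen\v cov\'a, A. (2007). Local asymptotic normality in quantum statistics. \emph{Comm. Math. Phys.} \textbf{276} 341--379.

\bibitem{GutaKahn}
Gu\c t\u a, M. and Kahn, J. (2006). Local asymptotic normality for qubit states. \emph{Phys. Rev. A} \textbf{73} 052108.

\bibitem{GutaKiukas}
Gu\c t\u a, M. and Kiukas, J. (2015). Equivalence classes and local asymptotic normality in system identification for quantum Markov chains. \emph{Comm. Math. Phys.} \textbf{335} 1397--1428. arXiv:1402.3535.

\bibitem{HR}
Harremo\"es, P. and Ruzankin, P. S. (2004). Rate of convergence to Poisson law in terms of information divergence. \emph{IEEE Trans. Inform. Theory} \textbf{50} 2145--2149.

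\bibitem{HP}
Holstein, T. and Primakoff, H. (1940). Field dependence of the intrinsic domain magnetization of a ferromagnet. \emph{Phys. Rev.} \textbf{58} 1098--1113.

\bibitem{KahnGuta}
Kahn, J. and Gu\c t\u a, M. (2009). Local asymptotic normality for finite dimensional quantum systems. \emph{Comm. Math. Phys.} \textbf{289} 597--652.

\bibitem{KHJ}
Kontoyiannis, I., Harremo\"es, P. and Johnson, O. (2005). Entropy and the law of small numbers. \emph{IEEE Trans. Inform. Theory} \textbf{51} 466--472.

\bibitem{LahiryNussbaum}
Lahiry, S. and Nussbaum, M. (2022). Minimax nonparametric estimation of pure quantum states. \emph{Ann. Statist.} \textbf{50} 430--459.

\bibitem{LeCam}
Le Cam, L. (1986). \emph{Asymptotic Methods in Statistical Decision Theory}. Springer, New York.

\bibitem{NielsenChuang}
Nielsen, M. A. and Chuang, I. L. (2000). \emph{Quantum Computation and Quantum Information}. Cambridge University Press.

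\bibitem{Nussbaum}
Nussbaum, M. (1996). Asymptotic equivalence of density estimation and Gaussian white noise. \emph{Ann. Statist.} \textbf{24} 2399--2430.

\bibitem{Reiss}
Reiss, R.-D. (1993). \emph{A Course on Point Processes}. Springer, New York.

\bibitem{SST}
Stoler, D., Saleh, B. E. A. and Teich, M. C. (1985). Binomial states of the quantized radiation field. \emph{Optica Acta} \textbf{32} 345--355.

\end{thebibliography}

\end{document}
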